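\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{A Short Convergence Proof for\\ Fast Distributed Gradient Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the convergence theorem of Jakoveti\'c, Xavier, and Moura for the distributed Nesterov gradient method (D--NG). The theorem says that, for convex costs with Lipschitz and bounded gradients, every node has optimality gap $O(\log k/k)$ after $k$ iterations, with explicit dependence on the network. The hard part of the original proof bounds the nodes' disagreement through products of time-varying matrices. We replace it with one quadratic identity, which shows that the rescaled disagreement contracts by a fixed factor, up to a bounded input. The new proof treats all step-size constants at once, gives smaller constants, and needs the weight matrix to be only positive semidefinite. We also recover the $O(1/k^2)$ rate of the variant with inner consensus iterations (D--NC).
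\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} distributed optimization, $N$ nodes seek a minimizer of $f=\sum_{i=1}^N f_i$. Node $i$ has access to $f_i$ alone and exchanges messages with its neighbors. The basic method alternates local averaging with a local gradient step~\cite{NO}. Jakoveti\'c, Xavier, and Moura~\cite{JXM} added Nesterov's momentum~\cite{Nes} and obtained two algorithms, D--NG and D--NC. Their main result \cite[Theorem~5]{JXM} is that D--NG, which communicates once per iteration, converges at rate $O(\log k/k)$ at every node.

\textbf{Setup}. We keep the algorithms and the function class of~\cite{JXM}: the $f_i$'s are convex, and their gradients are $L$-Lipschitz and bounded by $G$. The network enters through a weight matrix $W$ and its second largest singular value~$\mu$.

\textbf{Contributions}. We prove the main theorem of~\cite{JXM}, with its explicit constants, by a shorter route. The original argument has three components:
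\begin{enumerate}
\item a disagreement bound, obtained by reducing a time-varying linear system to $2\times2$ blocks, changing to a complex eigenbasis, bounding the products of the blocks, and estimating a convolution sum;
\item an inexact oracle analysis of the network average;
\item a separate treatment of large step-size constants.
\end{enumerate}
We replace the first by the identity~\eqref{eq:key}. It gives a scalar recursion $E_k\le\sqrt\mu\,E_{k-1}+\mathrm{const}$ for a norm $E_k$ of the disagreement scaled by $k$. The second becomes one direct computation, and the third is no longer needed. The whole proof consists of Lemma~\ref{lem:avg} and Theorems~\ref{thm:cons} and~\ref{thm:main}. It uses no outside result beyond convexity and the textbook inequality~\eqref{eq:descent}.

The conclusions also improve. The hypothesis $W\succeq\eta I$, $\eta>0$, weakens to $W\succeq0$, and the network factor $(1-\mu)^{-p-\xi}$ in \cite[Theorem~6]{JXM} becomes $(1-\mu)^{-p}$.

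\textbf{Remark}. Several ingredients are borrowed. Treating the average and the disagreement separately, and viewing the average as an inexact Nesterov iteration~\cite{DGN}, is the plan of~\cite{JXM}. Lemma~\ref{lem:avg} is the usual potential argument~\cite{Nes,Tseng,BG} with an error term. Flammarion and Bach~\cite{FB} multiply momentum iterates by $k$ to study quadratic problems. A factor $\sqrt\lambda$ per step, for an eigenvalue $\lambda$ of the iteration matrix, is visible in Kindermann's formula for the unforced recursion~\cite{Kin}. Potentials with a consensus term weighted by $k^2$ are used in~\cite{LFL,RWS} for variants of D--NG. The step that we have not found in earlier work is the contraction~\eqref{eq:contract} for the forced disagreement dynamics.

\textbf{Paper organization}. Sections~\ref{sec:model} and~\ref{sec:alg} give the model and the algorithms. Section~\ref{sec:avg} analyzes the network average. Section~\ref{sec:dng} proves the main theorem, and Section~\ref{sec:dnc} treats D--NC. Section~\ref{sec:comp} checks our bounds against those of~\cite{JXM} and discusses related proofs. Section~\ref{sec:concl} concludes.

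\textbf{Notation}. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, and $\|z\|_M^2:=z^\top Mz$ for $M\succeq0$. For $z\in\mathbb R^{Nd}$ with blocks $z_1,\dots,z_N\in\mathbb R^d$, the \emph{average} is $\ol z:=\frac1N\sum_i z_i$, and the \emph{disagreement} $\wt z\in\mathbb R^{Nd}$ has blocks $\wt z_i:=z_i-\ol z$. When $W$ acts on $\mathbb R^{Nd}$, it stands for $W\otimes I_d$. Empty sums are zero.

\section{Problem model}\label{sec:model}
\textbf{Weight matrix}. The $N\times N$ matrix $W$ is symmetric and doubly stochastic, and its off-diagonal entries vanish outside the links of the network. Put $\mu:=\|W-\frac1N\mathbf 1\mathbf 1^\top\|$. Multiplication by $W$ preserves averages, the disagreement of $Wz$ is $W\wt z$, and $\|W\wt z\|\le\mu\|\wt z\|$.

\begin{assumption}[Weights]\label{as:W}
(a) $\mu<1$; (b) $W\succeq0$.
\end{assumption}

Part (b) is used for D--NG only.

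\textbf{Optimization model}. The costs $f_i:\mathbb R^d\to\mathbb R$ satisfy the following.

\begin{assumption}[Convexity and smoothness]\label{as:L}
Every $f_i$ is convex with $L$-Lipschitz gradient, and $f$ attains its minimum $f^\star$ at a point $x^\star$.
\end{assumption}

\begin{assumption}[Gradient bound]\label{as:G}
$\|\nabla f_i(x)\|\le G$ for all $i$ and $x$.
\end{assumption}

We measure progress by the normalized gap
\[
\phi(x):=\frac{f(x)-f^\star}{N}\ge0 .
\]
This function is convex and $G$-Lipschitz, and its gradient is $L$-Lipschitz. Any $\psi$ with $L$-Lipschitz gradient satisfies
\begin{equation}\label{eq:descent}
\psi(x)\le\psi(y)+\nabla\psi(y)^\top(x-y)+\tfrac L2\|x-y\|^2 .
\end{equation}
Two bounds pass from a point $x$ to a nearby point $x+e$:
\begin{align}
\phi(x+e)&\le\phi(x)+G\|e\|,\label{eq:lip}\\
\phi(x+e)&\le(1+s)\phi(x)+\tfrac L2\left(1+\tfrac1s\right)\|e\|^2,\quad s>0.\label{eq:smooth}
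\end{align}
For~\eqref{eq:smooth}, bound $\phi(x+e)+s\,\phi(x-e/s)$ by expanding both terms about $x$ with~\eqref{eq:descent}. The linear terms cancel, and $\phi(x-e/s)\ge0$.

\section{Distributed Nesterov algorithms}\label{sec:alg}
Node $i$ holds the blocks $x_i(k)$ and $y_i(k)$ of $x(k),y(k)\in\mathbb R^{Nd}$. As in~\cite{JXM}, all $x_i(0)$ and $y_i(0)$ equal one common point. Let $R$ bound its distance to $x^\star$. For $k\ge1$, let $g(k)$ have blocks $\nabla f_i(y_i(k-1))$, so that
\[
\|\ol g(k)\|\le G,\qquad\|\wt g(k)\|\le\|g(k)\|\le\sqrt N G .
\]
The momentum weights are $\beta_k:=k/(k+3)$. We write $\alpha_k$ for the step size of iteration $k$; it is called $\alpha_{k-1}$ in~\cite{JXM}.

\subsection{Algorithm D--NG}
Fix $c>0$ and let $\alpha_k=c/k$. For $k\ge1$,
\begin{align}
x(k)&=Wy(k-1)-\alpha_k\,g(k),\label{eq:x}\\
y(k)&=x(k)+\beta_{k-1}\bigl(x(k)-x(k-1)\bigr).\label{eq:y}
\end{align}
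We use Nesterov's auxiliary sequence, defined by $v(0):=x(0)$ and the first line below. The second line then follows from~\eqref{eq:y} for $k\ge2$, and from $y(0)=v(0)$ for $k=1$:
\begin{align}
(k+1)\,x(k)&=(k-1)\,x(k-1)+2v(k),\label{eq:vx}\\
(k+1)\,y(k-1)&=(k-1)\,x(k-1)+2v(k-1).\label{eq:vy}
\end{align}

\subsection{Algorithm D--NC}
Here $0<\mu<1$ and $\alpha_k=\alpha$ is constant. For $k\ge1$,
\begin{align}
x(k)&=W^{\tau_x(k)}\bigl[y(k-1)-\alpha\,g(k)\bigr],\label{eq:cx}\\
y(k)&=W^{\tau_y(k)}\bigl[x(k)+\beta_{k-1}(x(k)-x(k-1))\bigr],\label{eq:cy}
\end{align}
where
\[
\tau_x(k)=\left\lceil\frac{\log k^2}{-\log\mu}\right\rceil,\qquad
\tau_y(k)=\left\lceil\frac{\log(3k^2)}{-\log\mu}\right\rceil .
\]
Define $v(k)$ as before. Since $W$ preserves averages, both algorithms satisfy the averaged forms of~\eqref{eq:vx}--\eqref{eq:vy}, as well as
\begin{equation}\label{eq:avg}
\ol x(k)=\ol y(k-1)-\alpha_k\,\ol g(k).
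\end{equation}

\section{Intermediate result: The network average}\label{sec:avg}
The following lemma serves both algorithms and puts no upper limit on the step size. Let $\Delta_k:=\phi(\ol x(k))$ and
\begin{equation}\label{eq:delta}
\delta_k:=\frac{L}{2N}\|\wt y(k-1)\|^2+\frac{\alpha_k(\alpha_kL-1)}{2}\|\ol g(k)\|^2 .
\end{equation}

\begin{lemma}[Progress of the average]\label{lem:avg}
Under Assumption~\ref{as:L}, D--NG and D--NC satisfy, for $k\ge1$,
\[
\alpha_k(k+1)^2\Delta_k\le2R^2+\sum_{t=1}^k\alpha_t(t+1)^2\delta_t .
\]
\end{lemma}

\begin{IEEEproof}
Abbreviate $\ol x=\ol x(k)$, $y=y(k-1)$, and $\ol g=\ol g(k)$. For any $u\in\mathbb R^d$, inequality~\eqref{eq:descent} and convexity give
\[
f_i(\ol x)-f_i(u)\le\nabla f_i(y_i)^\top(\ol x-u)+\tfrac L2\|\ol x-y_i\|^2 .
\]
By~\eqref{eq:avg} and $\sum_i\wt y_i=0$,
\begin{align*}
\tfrac1N\textstyle\sum_i\|\ol x-y_i\|^2&=\alpha_k^2\|\ol g\|^2+\tfrac1N\|\wt y\|^2,\\
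2\alpha_k\,\ol g^\top(\ol x-u)&=\|\ol y-u\|^2-\|\ol x-u\|^2-\alpha_k^2\|\ol g\|^2 .
\end{align*}
Averaging over $i$ therefore yields
\begin{equation}\label{eq:three}
\Delta_k\le\phi(u)+\frac{\|\ol y-u\|^2-\|\ol x-u\|^2}{2\alpha_k}+\delta_k .
\end{equation}
Choose $u=\frac{k-1}{k+1}\,\ol x(k-1)+\frac2{k+1}\,x^\star$. Convexity gives $\phi(u)\le\frac{k-1}{k+1}\Delta_{k-1}$, and \eqref{eq:vx}--\eqref{eq:vy} give
\[
\ol x-u=\frac{2(\ol v(k)-x^\star)}{k+1},\qquad
\ol y-u=\frac{2(\ol v(k-1)-x^\star)}{k+1}.
\]
Multiplying~\eqref{eq:three} by $\alpha_k(k+1)^2$, we get
\begin{multline*}
\alpha_k(k+1)^2\Delta_k+2\|\ol v(k)-x^\star\|^2\le\alpha_k(k^2-1)\Delta_{k-1}\\
+2\|\ol v(k-1)-x^\star\|^2+\alpha_k(k+1)^2\delta_k .
\end{multline*}
The first term on the right is zero for $k=1$. For $k\ge2$ it is at most $\alpha_{k-1}k^2\Delta_{k-1}$, since the step sizes do not increase. The inequalities thus telescope, and $\|\ol v(0)-x^\star\|\le R$.
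\end{IEEEproof}

\section{Convergence analysis of D--NG}\label{sec:dng}
All dependence on $W$ is carried by the constant
\[
C_\mu:=\frac{4}{(1-\mu)^{3/2}} .
\]

\subsection{Disagreement estimate}
For $0\preceq W\preceq I$ and any vectors $a,z$,
\begin{equation}\label{eq:key}
\|a\|_{I-W}^2+\|a-z\|_W^2=\|a-Wz\|^2+\|z\|_{W-W^2}^2 ,
\end{equation}
because both sides expand to $a^\top a-2a^\top Wz+z^\top Wz$. We will read the left side as the energy after an iteration, and compare the right side with the energy before it.

\begin{theorem}[Disagreement of D--NG]\label{thm:cons}
Under Assumptions~\ref{as:W} and~\ref{as:G}, for all $c>0$ and $k\ge0$,
\[
\|\wt x(k)\|\le\frac{c\sqrt NG\,C_\mu}{k+1},\qquad
\|\wt y(k)\|\le\frac{3c\sqrt NG\,C_\mu}{k+2}.
\]
\end{theorem}

\begin{IEEEproof}
Define
\[
E_k:=\Bigl(\|(k+1)\wt x(k)\|_{I-W}^2+\|2\wt v(k)\|_W^2\Bigr)^{1/2},
\]
so that $E_0=0$. For $k\ge1$, take $a=(k+1)\wt x(k)$ and $z=(k-1)\wt x(k-1)$. By~\eqref{eq:vx}, $a-z=2\wt v(k)$. By~\eqref{eq:x} and~\eqref{eq:vy},
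\[
a-Wz=2W\wt v(k-1)-w,\qquad w:=c\,\tfrac{k+1}{k}\,\wt g(k),
\]
and $\|w\|\le2c\sqrt NG$. Now~\eqref{eq:key} and the triangle inequality give
\begin{align}
E_k&=\Bigl(\|2W\wt v(k-1)-w\|^2+\|z\|_{W-W^2}^2\Bigr)^{1/2}\nonumber\\
&\le\Bigl(\|2\wt v(k-1)\|_{W^2}^2+\|z\|_{W-W^2}^2\Bigr)^{1/2}+\|w\|\nonumber\\
&\le\sqrt\mu\,E_{k-1}+2c\sqrt NG .\label{eq:contract}
\end{align}
The last step uses $k-1\le k$ and the fact that, on vectors with zero average, $0\preceq W\preceq\mu I$, so that $W^2\preceq\mu W$ and $W-W^2\preceq\mu(I-W)$. It follows that
\[
\sqrt{1-\mu}\,(k+1)\|\wt x(k)\|\le E_k\le\frac{2c\sqrt NG}{1-\sqrt\mu}\le\frac{4c\sqrt NG}{1-\mu},
\]
which is the first claim. The second follows from it, since $\wt y(0)=0$ and, by~\eqref{eq:y},
\[
(k+2)\wt y(k)=(2k+1)\wt x(k)-(k-1)\wt x(k-1)
\]
for $k\ge1$.
\end{IEEEproof}

\subsection{Convergence rate and network scaling}
We can now prove the main theorem. Set
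\begin{align*}
D&:=\frac{2R^2}{c}+2c^2LG^2\sum_{1\le t<cL}\frac1t,\\
A_k&:=D+\frac92\,c^2LG^2C_\mu^2\sum_{t=2}^k\frac1t .
\end{align*}
The constant $D$ involves neither $N$ nor $W$, and $D=2R^2/c$ when $cL\le1$.

\begin{theorem}[Rate of D--NG]\label{thm:main}
Under Assumptions~\ref{as:W}--\ref{as:G}, for every $c>0$, every node $i$, and every $k\ge1$,
\begin{align}
\frac{f(x_i(k))-f^\star}{N}&\le\frac{A_k+c\sqrt NG^2C_\mu}{k+1},\label{eq:main}\\
\frac{f(x_i(k))-f^\star}{N}&\le\frac{2A_k}{k+1}+\frac{Nc^2LG^2C_\mu^2}{(k+1)^2}.\label{eq:main2}
\end{align}
\end{theorem}

\begin{IEEEproof}
Consider the two terms of $(t+1)^2\delta_t$ given by~\eqref{eq:delta}. The first is zero for $t=1$, and is at most $\frac92c^2LG^2C_\mu^2$ by Theorem~\ref{thm:cons}. The second is positive only if $t<cL$, and is at most $\frac L2(t+1)^2\alpha_t^2G^2\le2c^2LG^2$. Hence Lemma~\ref{lem:avg}, with $\alpha_t=c/t$, gives
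\[
\frac{c\,(k+1)^2}{k}\,\Delta_k\le c\,A_k,\qquad\text{so}\qquad\Delta_k\le\frac{A_k}{k+1}.
\]
Take $x=\ol x(k)$ and $e=\wt x_i(k)$, and bound $\|e\|$ by Theorem~\ref{thm:cons}. Then~\eqref{eq:lip} gives~\eqref{eq:main}, and~\eqref{eq:smooth} with $s=1$ gives~\eqref{eq:main2}.
\end{IEEEproof}

\textbf{Network scaling}. Regard $L>0$, $G$, and $R$ as fixed. Substituting $C_\mu^2=16/(1-\mu)^3$ in~\eqref{eq:main2} shows that, for $k\ge2$,
\begin{equation}\label{eq:scale}
\frac{f(x_i(k))-f^\star}{N}=O\!\left(\frac1{(1-\mu)^p}\left[\frac{\log k}{k}+\frac{N}{k^2}\right]\right).
\end{equation}
Here $p=3$ for any fixed $c>0$. For $c=(1-\mu)/(2L)$ we have $p=1$, because $1/c$ and $c^2C_\mu^2$ are then both of order $1/(1-\mu)$.

\section{Convergence analysis of D--NC}\label{sec:dnc}
This section is not needed for the main theorem. Put $\sigma:=\alpha\sqrt NG$, and note that $\mu^{\tau_x(k)}\le1/k^2$ and $\mu^{\tau_y(k)}\le1/(3k^2)$.

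\subsection{Disagreement estimate}
The next bound comes from the recursion used in \cite[Theorem~7]{JXM}, which we close by induction.

\begin{theorem}[Disagreement of D--NC]\label{thm:cons2}
Under Assumptions~\ref{as:W}(a) and~\ref{as:G}, for all $k\ge1$,
\[
\|\wt x(k)\|\le\frac{4\sigma}{3k^2},\qquad\|\wt y(k)\|\le\frac{\sigma}{3k^2}.
\]
\end{theorem}

\begin{IEEEproof}
Since $\wt y(0)=0$ and $\beta_0=0$, we have $\|\wt x(1)\|\le\sigma$ and $\|\wt y(1)\|\le\sigma/3$. For $k\ge2$, induction and~\eqref{eq:cx} give $\|\wt x(k)\|\le(\sigma/3+\sigma)/k^2\le\sigma/3$. Also $\beta_{k-1}\|\wt x(k-1)\|\le\sigma/3$; for $k=2$ this uses $\beta_1=1/4$. So the bracket in~\eqref{eq:cy} has disagreement of norm at most $2\sigma/3+\sigma/3=\sigma$, and the bound on $\wt y(k)$ follows.
\end{IEEEproof}

\subsection{Convergence rate and network scaling}
\begin{theorem}[Rate of D--NC]\label{thm:dnc}
Let Assumptions~\ref{as:W}(a), \ref{as:L}, and~\ref{as:G} hold, and let $\alpha L\le1$. For every node $i$ and every $k\ge1$,
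\[
\frac{f(x_i(k))-f^\star}{N}\le\frac1{k^2}\left(\frac{2R^2}{\alpha}+7\alpha^2LG^2+\alpha\sqrt NG^2\right).
\]
\end{theorem}

\begin{IEEEproof}
The second term of~\eqref{eq:delta} is nonpositive, so $\delta_1\le0$. For $t\ge2$, Theorem~\ref{thm:cons2} and $t+1\le3(t-1)$ give $(t+1)^2\delta_t\le\alpha^2LG^2/(2(t-1)^2)$. By Lemma~\ref{lem:avg} and $\pi^2/12<1$,
\begin{equation}\label{eq:dncavg}
\Delta_k\le\frac{2R^2/\alpha+\alpha^2LG^2}{(k+1)^2}.
\end{equation}
With~\eqref{eq:lip}, this already proves the claim with a factor $4/3$ on the last term. We remove that factor in order to match~\cite{JXM}.

Write $\wt x_i(k)=q+r$, where $q$ and $r$ are the $i$-th blocks of $W^{\tau_x(k)}\wt y(k-1)$ and $-\alpha W^{\tau_x(k)}\wt g(k)$. Then $\|r\|\le\sigma/k^2$. Also $\|r\|\le2\alpha G$, because $r/\alpha$ is a difference of two convex combinations of gradients. Moreover, $q=0$ for $k=1$, and $\|q\|\le\sigma/(3k^2(k-1)^2)$ for $k\ge2$.

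If $k=1$ or $\sqrt N\ge3k^2$, these bounds give $\|q+r\|\le\sigma/k^2$, and~\eqref{eq:lip} finishes the proof. Otherwise $\|q\|\le\alpha G/(k-1)^2$. Applying~\eqref{eq:lip} to $r$, and then~\eqref{eq:smooth} with $s=1/k$ to $q$, we obtain
\[
\phi(x_i(k))\le\frac{k+1}{k}\,\Delta_k+\frac{(k+1)\,\alpha^2LG^2}{2(k-1)^4}+\frac{G\sigma}{k^2}.
\]
Now use~\eqref{eq:dncavg} and $k^2(k+1)\le12(k-1)^4$ for $k\ge2$.
\end{IEEEproof}

\textbf{Network scaling}. Fix $\alpha,L,G,R$. Combining~\eqref{eq:smooth} for $s=1$ with~\eqref{eq:dncavg} and Theorem~\ref{thm:cons2} gives
\begin{equation}\label{eq:scale2}
\frac{f(x_i(k))-f^\star}{N}=O\!\left(\frac1{k^2}+\frac N{k^4}\right).
\end{equation}
Since $-\log\mu\ge1-\mu$, the number of communication rounds satisfies
\[
\mathcal K=\sum_{t=1}^k\bigl(\tau_x(t)+\tau_y(t)\bigr)\le\frac{4k(1+\log k)}{1-\mu}.
\]
For each $\xi\in(0,1)$ it follows that $(1-\mu)\mathcal K^{1-\xi}=O(k)$. Thus~\eqref{eq:scale2} also holds with $k$ replaced by $(1-\mu)\mathcal K^{1-\xi}$.

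\section{Comparisons with the literature and discussion of the assumptions}\label{sec:comp}

\subsection{Comparison with the original statements}
For D--NG, reference~\cite{JXM} assumes $W\succeq\eta I$ with $0<\eta<1$. Its bounds involve
\[
C_{\rm cons}=\frac{8\bigl(2\mathcal B(\sqrt\mu)+\frac7{1-\mu}\bigr)}{\sqrt{\eta(1-\mu)}},\qquad
S_k=\sum_{t=1}^k\frac{(t+2)^2}{(t+1)t^2},
\]
where $\mathcal B(r)=\sup_{z\ge1/2}zr^z\log(1+z)\ge0$. Clearly
\begin{equation}\label{eq:dominate}
C_\mu\le\frac{C_{\rm cons}}{14},\qquad\sum_{t=2}^k\frac1t\le S_{k-1}.
\end{equation}

\textbf{The main theorem}. For $c\le1/(2L)$ and $k\ge1$, \cite[Theorem~5(a)]{JXM} bounds $\phi(x_i(k))$ by
\[
\frac1k\left(\frac{2R^2}{c}+16c^2LG^2C_{\rm cons}^2S_{k-1}+c\sqrt NG^2C_{\rm cons}\right).
\]
By~\eqref{eq:dominate}, our bound~\eqref{eq:main} implies this term by term. Part~(b) of that theorem concerns $c>1/(2L)$, zero initialization, and $k\ge2cL$. It replaces $2R^2/c$ by an unspecified constant independent of $N$ and $W$. Inequality~\eqref{eq:main} supplies the explicit constant $D$, for every common initialization and every $k\ge1$.

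\textbf{The companion theorems}. Theorem~4 of~\cite{JXM} bounds $\|\wt x(k)\|$ by $c\sqrt NG\,C_{\rm cons}/k$, and $\|\wt y(k)\|$ by four times this. Both bounds follow from our Theorem~\ref{thm:cons}. Theorem~6 of~\cite{JXM} is~\eqref{eq:scale} with exponent $p+\xi$, $\xi>0$, and one more nonnegative term.

For D--NC, Theorems~7 and~8 of~\cite{JXM} give $2\sigma/k^2$ for both disagreements, and the bound of our Theorem~\ref{thm:dnc} with $11$ in place of $7$, for $\alpha\le1/(2L)$. Theorem~9 there follows from~\eqref{eq:scale2}. The explicit estimate of $\mathcal K$ printed in \cite[Theorem~8]{JXM} does not account for the rounding in $\tau_x,\tau_y$ and fails for $\mu$ near zero. Our estimate includes the rounding and has the same order $k\log k$.

\subsection{Comparison with other proofs}
In~\cite{JXM}, the factor $\eta^{-1/2}$ comes from the conditioning of the complex eigenbasis. The function $\mathcal B$, and with it the loss $\xi$, comes from convolving a geometric sequence with $1/t$. Neither arises here. Multiplying by $k+1$ first makes the input bounded, and~\eqref{eq:key} needs no change of basis. The quantity $E_k^2/2$ is Nesterov's potential for the quadratic $\frac12\|x\|_{I-W}^2$, except that $v$ is measured with the weight $W$. This weight is what makes~\eqref{eq:key} exact.

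The later paper~\cite{JXM2} modifies D--NG to handle random networks. Its analysis again uses products of $2\times2$ matrices and scalar sums, and its constant is of order $(1-\mu)^{-4}$.

Li, Fang, and Lin~\cite{LFL} (see also~\cite{LFYL}) analyze related iterations as accelerated penalty methods. Ren, Wang, and Shi~\cite{RWS} derive one from a continuous-time flow. These works reach $O(1/k)$ without assuming bounded gradients of the smooth costs. However, they use different momentum weights, such as $(k-1)/(k+1)$, and step sizes restricted in terms of $L$. Their theorems therefore do not cover \eqref{eq:x}--\eqref{eq:y}, for which $c$ may be chosen with no knowledge of $L$.

\subsection{Discussion of the assumptions}
Assumption~\ref{as:W}(b) enters only in Theorem~\ref{thm:cons}, where it makes the quadratic forms in~\eqref{eq:key} nonnegative. It can be enforced by replacing $W$ with $(I+W)/2$. Theorem~\ref{thm:cons} uses neither convexity nor smoothness, so it holds for any input sequence with $\|\wt g(k)\|\le\sqrt NG$. Conversely, Lemma~\ref{lem:avg} uses neither the spectral gap nor the gradient bound.

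\section{Conclusion}\label{sec:concl}
The $O(\log k/k)$ rate of D--NG follows from two short computations in the variables $x(k)$ and $v(k)$. For the network average, Nesterov's potential telescopes up to an error term. For the disagreement, a weighted version of the same potential contracts, and this controls the error. The resulting bounds imply the main theorem of~\cite{JXM} with its constants, under a weaker assumption on the weights.

\end{document}
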